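# Localization in arrays of any number of identical quasi-periodic fermionic chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $L$ identical interacting Aubry–André chains coupled by a transverse hopping. Mastropietro proved ground state localization for $L=2$. For $L\ge3$ a relevant quartic coupling restricts his result to $\beta|U|\le1$, and an instability was expected. We prove exponential decay of correlations for every $L$ and at all temperatures, including zero, for most parameters in a strip and in a tube threaded by an exponentially small flux. In the tube without flux the correlation length stays bounded down to doubly exponentially small temperatures. In an explicit region of parameters the relevant coupling is attractive, and there we reach zero temperature without flux.

## 1. Introduction

Whether Anderson localization [1] survives a many-body interaction is a question about the convergence of expansions with small divisors. For random spin chains the answer is positive at all energies under an assumption on level statistics [2,3], which can be removed in certain weak-link models [3]. For a strong quasi-periodic potential the one-particle problem is well understood [4]. With interaction, Mastropietro proved exponential decay of ground state correlations for one spinless chain [5], and later on $\mathbb Z^d$ [6]. Slow information spreading in quasi-periodic chains is studied in [7].

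Motivated by the experiment [8], Mastropietro considered $L$ chains with the same potential and periodic transverse boundary conditions [9]. For $L=2$ the ground state is localized. For $L\ge3$ the transverse momenta $l$ and $-l$ are degenerate, and their quartic coupling grows under the renormalization group. The expansion then converges only for $\beta|U|\le1$. The same obstruction occurs with spin [10], and both cases are left open in [6].

We show that this growth need not destroy localization. The relevant coupling acts inside one *rung*, that is, on the $L$ sites with a given longitudinal coordinate. We therefore renormalize the whole rung Hamiltonian and treat it exactly. A unitary transformation makes all other terms relatively bounded with respect to the rung Hamiltonians. A spatial cluster expansion then converges uniformly in the temperature.

For gapped systems, transformations to a relatively bounded form are due to [11,12,13]. Here there is no gap, and the main new estimate is Lemma 3, in which the small divisors cancel. The counterterms follow Moser [14], and the Melnikov conditions follow [9]. Decoupling parameters are a standard device in cluster expansions; see [15]. Without flux we also use a truncated iteration as in [16], a trace bound in the spirit of [17], and a second-order attraction of Kohn–Luttinger type [18].

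Section 2 states the result and §3 constructs the transformation. In §4 we exclude double resonances and in §5 we bound the correlations. Sections 6 and 7 treat the tube without flux, and §8 concludes.

## 2. Main result

Let $x\in\mathbb Z$, $y=1,\dots,L$, $n_{x,y}=a^+_{x,y}a^-_{x,y}$ and $N_x=\sum_yn_{x,y}$. The grand canonical Hamiltonian is $H=\sum_x(h^0_x+\Phi_{x,x+1})$, where
$$h^0_x=(\cos2\pi(\theta+\omega x)-\mu)N_x+J_\perp T_x,\qquad T_x=\sum_y(e^{i\varphi}a^+_{x,y+1}a^-_{x,y}+\text{h.c.}),$$
$$\Phi_{x,x+1}=\sum_y\big[J(a^+_{x+1,y}a^-_{x,y}+\text{h.c.})+Un_{x,y}n_{x+1,y}\big].$$
The *strip* has open boundary conditions in $y$ and $\varphi=0$. The *tube* is periodic in $y$, with flux $L\varphi$. The model of [9] is the tube with $\varphi=\theta=0$.

We study the infinite-volume function
$$G(x,x';t)=\langle a^-_{x,y}(t)\,a^+_{x',y'}\rangle_\beta$$
at imaginary time $0\le t\le\beta$, and write $|t|_\beta=\min(t,\beta-t)$.

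At $\varphi=0$ the one-particle levels $e_n$ of $T_x$ are $2\cos(\pi n/(L+1))$ in the strip, and $2\cos l$ with $l\in2\pi\mathbb Z/L$ in the tube. Put $\mu_n=\mu-J_\perp e_n$. In the molecular limit $J=U=0$, the gap of a rung closes when its phase lies in the set of *Fermi phases*
$$\Theta=\{\vartheta\in\mathbb R/\mathbb Z:\ \cos2\pi\vartheta=\mu_n\text{ for some }n\}.$$

We assume the Diophantine condition
$$\|m\omega\|\ge C_0|m|^{-\tau}\qquad(m\ne0),\tag{1}$$
with $\tau\ge1$. Let $\Omega_\lambda$ be the set of $(\mu,J_\perp)\in[-M,M]^2$ satisfying the finitely many Melnikov conditions
$$\big||\mu_n|-1\big|\ge\lambda,\qquad\|\vartheta-\vartheta'-m\omega\|\ge\lambda\tag{2}$$
for all $n$, all $\vartheta,\vartheta'\in\Theta$ and $0<|m|\le n_0:=\lambda^{-1/(2\tau)}$. Its complement in the square has measure at most $C\lambda^{1/2}$ (see §4).

The bound we prove is
$$|G(x,x';t)|\le Ce^{-\xi|x-x'|}\,e^{-(\Delta|t|_\beta)^{1/3}},\qquad\Delta=\frac{\Delta_0}{(1+\min(|x|,|x'|))^2}.\tag{3}$$
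Here $\Delta_0\ge0$ depends on the parameters but not on $\beta$. For each $\theta$ and $s>0$, the set of $(\mu,J_\perp)$ with $\Delta_0<s$ has measure at most $Cs$.

**Theorem.** *Fix $L\ge1$, $M\ge1$, $\alpha\in(0,1)$ and $\omega$ satisfying (1). There are $a,c,C,\varepsilon_0>0$ such that the following holds for $0<\varepsilon=\max(|J|,|U|)\le\varepsilon_0$. Set*
$$\lambda=\varepsilon^a,\qquad\rho=\exp(-\varepsilon^{-c}),\qquad\xi=(1-\alpha)|\log\varepsilon|.$$
*"Typically" means: for all $(\mu,J_\perp)\in\Omega_\lambda$ outside a set of measure at most $\rho$, and for every $\theta$.*

*a) In the strip with any $L$, and in the tube with $L\le2$ and $\varphi=0$, (3) typically holds for all $\beta$.*

*b) In the tube with any $L$, for each $\varphi\in[-\varepsilon,\varepsilon]$ outside a set of measure at most $\rho$, (3) typically holds for all $\beta$.*

*c) In the tube with any $L$ and $\varphi=0$, typically (3) holds for $\beta\le1/\rho$, and*
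$$|G(x,x';t)|\le Ce^{-\xi|x-x'|}\quad\text{for }\ 1/\rho\le\beta\le\exp(\exp(\varepsilon^{-c})),\quad|x-x'|\ge C\log\beta.\tag{4}$$

*d) In the tube with $L\ge3$ and $\varphi=0$, let*
$$\mathcal W=\{0<|J_\perp|<c_0,\ \ |\mu-\cos2\pi\omega|<c_0|J_\perp|\},$$
*with $c_0=c_0(L,\omega)>0$ small. Fix $m_0\ge1$ and assume $\min(|J|,|U|)\ge\varepsilon^{m_0}$. Then (3) holds for all $\beta$ and $\theta$ on $\mathcal W$, outside a set whose measure tends to zero with $\varepsilon$.*

In a), b) and d) the bounds are uniform in $\beta$, so they hold in every zero-temperature limit.

The theorem of [9] allows counterterms $\nu_l$ in the chemical potentials of the transverse modes. A small change of $(\mu,J_\perp,\varphi)$ is such a counterterm. Suppose a point has all $|\mu_n|\neq1$ and satisfies the Melnikov conditions of [9]. After enlarging $\tau$ and $M$, the disc of radius $\rho^{1/2}$ around it lies in $\Omega_\lambda$ for small $\varepsilon$. Thus b) extends the zero-temperature result of [9] from $L=2$ to every $L$, with $|\nu_l|\le C\rho^{1/2}$. These counterterms break the symmetry $l\to-l$, but they are smaller than every power of $\varepsilon$.

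Parts a), c) and d) use no counterterms. The rate $\xi$ is optimal to leading order, since the one-particle Lyapunov exponent on the spectrum is $|\log(2|J|)|$. The hopping $J_\perp$ need not be small.

Below, $C$ denotes large constants and $c'$ small ones.

## 3. Renormalization analysis

All our Hamiltonians conserve the particle number and are sums of terms supported on intervals. By the Jordan–Wigner transformation the array is a spin chain with site dimension $D=2^L$. Partial traces and channels refer to this picture.

For an interaction $V=(V_X)$, indexed by intervals, set
$$\|V\|_\kappa=\sum_{n\ge1}e^{\kappa(n-1)}\sup_{|X|=n}\|V_X\|.$$
For single-rung interactions the norm does not depend on $\kappa$, and we omit the index.

The commutator $[S,V]$ assigns $[S_X,V_Y]$ to $X\cup Y$. In a multiple commutator of terms having $\ell$ bonds altogether, each new term has at most $1+\ell$ positions. Since $(1+\ell)^ke^{-\sigma\ell}\le e\,k!\,\sigma^{-k}$ for $0<\sigma\le1$,
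$$\|\mathrm{ad}_S^kV\|_{\kappa-\sigma}\le e\,k!\,(2\|S\|_\kappa/\sigma)^k\|V\|_\kappa.\tag{5}$$

Let $h=(h_x)$ be a bounded family of rung Hamiltonians. Let $g_x$ be the gap between the two lowest eigenvalues of $h_x$, counted with multiplicity. Put
$$\hat h_x=h_x-\min\operatorname{spec}h_x,\qquad\hat H_X=\sum_{x\in X}\hat h_x,\qquad\delta_n=\gamma e^{-n^{1/4}},$$
where $0<\gamma\le1$. We call $h$ *non-resonant* in an interval if, for all $x\ne x'$ in it,
$$\max(g_x,g_{x'})\ge24\,\delta_{|x-x'|+1}.\tag{6}$$
A single gap may vanish.

A self-adjoint interaction $Z$ is *inert* if each $Z_X$ annihilates the spectral subspace $\{\hat H_X\le\delta_{|X|}\}$. With $z_n=\sup_{|X|=n}\|Z_X\|$, define
$$[\![Z]\!]_\kappa=\sum_nn^3e^{\kappa(n-1)}z_n/\delta_n.$$
Finally, $\Phi^\Lambda$ consists of the terms of $\Phi$ supported in a finite interval $\Lambda$.

**Proposition.** *There is $C_1=C_1(L)$ with the following property. Let $\kappa\ge2$ and $C_1\gamma^{-C_1}\|\Phi\|_{\kappa+5}\le\eta\le1/4$. For every $h$ there is a single-rung interaction $K(h,\Phi)$, covariant under translations and number-conserving rung unitaries, such that*
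$$\|K\|\le\eta,\qquad\|K(h,\Phi)-K(h',\Phi)\|\le\eta\|h-h'\|,\tag{7}$$
$$\|K_x(h,\Phi)-K_x(h,\Phi^\Lambda)\|\le\eta\,e^{-\kappa\operatorname{dist}(x,\Lambda^c)/2}.\tag{8}$$
*If $h$ is non-resonant in $\Lambda$, there is a number-conserving unitary conjugation $\mathcal U$ with*
$$\mathcal U\big(\hat H_\Lambda+\Phi^\Lambda-K(h,\Phi^\Lambda)\big)=\hat H_\Lambda+Z+\mathrm{const},\tag{9}$$
*where $Z$ is inert and $[\![Z]\!]_\kappa\le\eta$. Moreover $\|\mathcal UA\|_\kappa\le2\|A\|$ for single-rung interactions $A$. The same holds for one even or odd operator on a rung $x$, and then all terms of $\mathcal UA$ contain $x$.*

We need three lemmas.

**Lemma 1.** *For each interval $X$, with $\delta=\delta_{|X|}$, there are linear maps $V\mapsto K,S,Z$ on self-adjoint operators in $X$ with these properties.*

*(i) $K$ is a constant plus a single-rung operator, each of norm at most $2\|V\|$. The operator $S$ is anti-self-adjoint, $Z$ is inert, and*
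$$\|Z\|+\|[\hat H_X,S]\|+\delta\|S\|\le C\|V\|.$$

*(ii) If $h$ is non-resonant in $X$, then $V=K+[\hat H_X,S]+Z$.*

*(iii) The rung components of $K$, and the operators $S$, $[\hat H_X,S]$, $Z$, are Lipschitz in $h$ with constant $C|X|^2\delta^{-2}\|V\|$.*

*Proof.* Take a smooth $0\le\chi\le1$, equal to 1 on $[-1,1]$ and to 0 outside $(-2,2)$. Put $\chi_k(E)=\chi(E/k\delta)$.

Let $v$ be the expectation of $V$ in the product of the states $\chi_1(\hat h_x)/\operatorname{Tr}\chi_1(\hat h_x)$. Let $V^{(x)}$ be its partial expectation over all rungs except $x$. Define
$$K^0=v+\sum_{x\in X}\chi_6(\hat h_x)(V^{(x)}-v)\chi_6(\hat h_x),\qquad W=V-K^0.$$
Let $u=1-\chi_{12}(g)$, where $g$ is the second smallest gap in $X$; set $u=1$ if $|X|=1$. Under (6) we have $u=1$.

Suppose $u>0$. All rungs but at most one then have gap above $12\delta$. On these rungs the averaging state is the ground state, and their terms in $K^0$ vanish. They are also in their ground states on the range of $\chi_3(\hat H_X)$. Hence $\|W\|\le4\|V\|$ and
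$$\chi_3(\hat H_X)\,W\,\chi_3(\hat H_X)=0.\tag{10}$$

In an eigenbasis of $\hat H_X$, define $A$ by multiplying the matrix elements of $W$ by
$$m(E,E')=\frac{(1-\chi_3(E))\chi_1(E')}{E-E'}.$$
For $\delta=1$, the function $m$ and all its derivatives lie in $L^2(\mathbb R^2)$. Its Fourier transform $\hat m$ is therefore integrable, with finite first moments. By scaling,
$$A=\delta^{-1}\int\hat m(s,s')\,e^{is\hat H_X/\delta}\,W\,e^{is'\hat H_X/\delta}\,ds\,ds',\qquad\|A\|\le C\|W\|/\delta.$$

Put $p=\chi_1(\hat H_X)$. By (10), $[\hat H_X,A]=Wp$ and $pWp=0$. Set
$$K=uK^0,\qquad S=u(A-A^*),\qquad Z=u(1-p)W(1-p).$$
Then $[\hat H_X,S]=u(Wp+pW)$ and $uV=K+[\hat H_X,S]+Z$. This gives (i) and (ii).

For (iii), the Fourier representation and Duhamel's formula show that $\chi_k$ is operator Lipschitz with constant $C/\delta$. Also $\operatorname{Tr}\chi_1(\hat h_x)\ge1$. For every $h$, therefore, $W$ has norm at most $C|X|\|V\|$ and Lipschitz constant at most $C|X|^2\|V\|/\delta$. Insert these bounds in the formulas above. ∎

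**Lemma 2.** *Let $Z$ be inert. Let $Z_{\mathcal F}$ be the sum of its terms over any family of subintervals of $I$ having more than $k$ sites. With $b_k=\sum_{n>k}nz_n/\delta_n$,*
$$\|Z_{\mathcal F}\psi\|\le b_k\|\hat H_I\psi\|,\qquad\pm Z_{\mathcal F}\le b_k\hat H_I.$$

*Proof.* Divide the intervals with $n$ sites into $n$ classes of disjoint intervals. Within one class, the operators $Z_Y$ and the projections $Q_Y=\mathbf 1(\hat H_Y>\delta_n)$ all commute, and $|\sum Z_Y|\le z_n\sum Q_Y$. Moreover $\sum Q_Y\le\hat H_I/\delta_n$, again between commuting operators. Both inequalities can therefore be squared. Sum over the classes and over $n$. ∎

For an interaction $B$ put
$$(\mathcal PB)_I=B_I-(1-p_I)B_I(1-p_I),\qquad p_I=\chi(\hat H_I/\delta_{|I|}).$$
Then $(1-\mathcal P)B$ is inert. The next bound loses nothing in the decay rate, although $S$ contains small divisors.

**Lemma 3.** *If $S$ is obtained from $V$ by Lemma 1 and $Z$ is inert, then*
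$$\|\mathcal P[S,Z]\|_\kappa\le C\,[\![Z]\!]_\kappa\|V\|_\kappa.$$

*Proof.* Let $I$ extend $X$ by $k_1$ sites on the left and $k_2$ on the right, and put $k=k_1+k_2$. Let $\mathcal F$ consist of the $Y$ that meet $X$ and satisfy $X\cup Y=I$. They have more than $k$ sites.

We have $\|\hat H_Ip_I\|\le2\delta_{|I|}\le2\delta_{|X|}$ and $\hat H_IS_X=[\hat H_X,S_X]+S_X\hat H_I$. Lemma 2 gives
$$\|[S_X,Z_{\mathcal F}]p_I\|\le b_k\big(2\|S_X\|\,\|\hat H_Ip_I\|+\|[\hat H_X,S_X]\|\big)\le Cb_k\|V_X\|.$$
For self-adjoint $B_I$, $\|(\mathcal PB)_I\|\le3\|B_Ip_I\|$. Finally, $\sum_{k_1,k_2}e^{\kappa k}b_k\le[\![Z]\!]_\kappa$. ∎

This proof allows $S$ and $\mathcal P$ to be built with any non-increasing sequence of thresholds, possibly different from that of $Z$.

*Proof of the Proposition.* Start from $V_0=\Phi$, $Z_0=0$ and $\mathcal U_0=1$. Apply Lemma 1 to each term of $V_j$ to obtain $K_j$, $S_j$ and $Z_j'$. In $K_j$, drop the constants and collect the terms acting on each rung. Then $\|K_j\|\le C\|V_j\|_\kappa$. Define
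$$\mathcal U_{j+1}=e^{\mathrm{ad}_{S_j}}\mathcal U_j,\qquad Z_{j+1}=Z_j+Z_j'+(1-\mathcal P)[S_j,Z_j],$$
$$V_{j+1}=\mathcal P[S_j,Z_j]-(\mathcal U_{j+1}-1)K_j+\sum_{k\ge1}\mathrm{ad}^k_{S_j}\Big(\frac{V_j}{k!}+\frac{[S_j,Z_j+\hat H]}{(k+1)!}\Big).\tag{11}$$
These definitions make sense for all $h$. For non-resonant $h$, Lemma 1(ii) gives inductively, up to constants,
$$\mathcal U_j\Big(\hat H+\Phi-\sum_{i<j}K_i\Big)=\hat H+Z_j+V_j.\tag{12}$$

*Convergence.* Put $\sigma_j=(j+1)^{-2}$, $\kappa_j=\kappa+3\sum_{i\ge j}\sigma_i\le\kappa+5$ and $v_j=\|V_j\|_{\kappa_j}$. Write $M_j$ for any quantity bounded by $C\gamma^{-C}e^{Cj^{2/3}}$. Fixed powers of $\sigma_j^{-1}$ are of this form, and so is $\sup_nn^C\delta_n^{-C}e^{-\sigma_jn}$.

As long as $\|Z_j\|_{\kappa_j}\le1$, Lemma 1 and (5) give
$$\|S_j\|_{\kappa_j-\sigma_j}+[\![Z_{j+1}-Z_j]\!]_{\kappa_{j+1}}\le M_jv_j.$$
Assume $v_i\le4^{-i}v_0$ for $i\le j$. Then $\sum_{i\le j}M_iv_i\le\eta_0:=C\gamma^{-C}v_0$, which is small. Consequently
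$$[\![Z_{j+1}]\!]_{\kappa_{j+1}}\le\eta_0,\qquad\|(\mathcal U_{j+1}-1)A\|_{\kappa_{j+1}}\le C\eta_0\|A\|$$
for single-rung $A$.

This bound and Lemma 3 control the first two terms of (11) by $C\eta_0v_j$. By (5) the last sum is at most $M_jv_j^2$. For $C_1$ large we get $v_{j+1}\le v_j/4$.

Thus $K=\sum_jK_j$ converges, and (12) applied to $\Phi^\Lambda$ yields (9). Every operation used is covariant. The estimate on $\mathcal UA$ also covers odd $A$, since the even terms of $S_j$ commute with all operators of disjoint support.

*Differences.* Let $d=\|h-h'\|$, and let $\partial$ denote the difference between the two iterations. We claim
$$\|\partial V_j\|_{\kappa_j}\le2^{-j}v_0d.$$
Assume this up to step $j$. Lemma 1 bounds the differences of its outputs at step $i\le j$ by $M_i2^{-i}v_0d$, at decay rate $\kappa_i-\sigma_i$. Summing, $\partial Z_j$ and $\partial\mathcal U_{j+1}$ are bounded by $C\gamma^{-C}v_0d$.

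The first two terms of (11) are a linear map applied to $V_j$. On $\partial V_j$ this map gives at most $C\eta_0\|\partial V_j\|_{\kappa_j}$. Every other contribution to $\partial V_{j+1}$ is bounded, using (5), by a product of $M_jv_j$ and $M_jv_0d$. Hence
$$\|\partial V_{j+1}\|_{\kappa_{j+1}}\le\tfrac14\|\partial V_j\|_{\kappa_j}+M_j4^{-j}v_0^2d.$$
This closes the induction, and summing $\partial K_j$ gives (7).

For (8), compare $\Phi$ and $\Phi^\Lambda$ at fixed $h$. Use the same induction with $d=1$, weighting a difference on $X$ by $e^{\kappa\operatorname{dist}(X,\Lambda^c)/2}$. The initial differences have weight one, and enlarging an interval can only lower the weight. Passing from $X$ to one of its rungs in $K_j$ raises the weight by at most $e^{\kappa(|X|-1)/2}$, which the norm absorbs. ∎

## 4. The resonant rungs

We first bound the complement of $\Omega_\lambda$. The first condition in (2) removes measure $C\lambda$. For the second, fix $m$ and the levels $e_n,e_{n'}$ associated with $\vartheta,\vartheta'$.

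- If $e_n\ne e_{n'}$, a violation puts $(\mu_n,\mu_{n'})$ within $2\pi\lambda$ of the curve $(\cos2\pi\vartheta,\cos2\pi(\vartheta-m\omega))$, which has bounded length.
- If $e_n=e_{n'}$, then $\vartheta'=\pm\vartheta$. The plus sign is excluded by (1). The minus sign confines $\mu_n$ to a set of length $C\lambda$.

The total measure is at most $Cn_0\lambda\le C\lambda^{1/2}$.

Now choose
$$\kappa=(1-\alpha/2)|\log\varepsilon|,\qquad\gamma=\lambda^3,\qquad\eta=\gamma^2.$$
Since $\|\Phi\|_{\kappa+5}\le C\varepsilon^{\alpha/2}$, the Proposition applies for small $a$, and $\varepsilon\le\eta$. By (7), the equation
$$h=h^0+K(h,\Phi)$$
has a unique solution. By covariance, $h_x=h(\theta+\omega x)$, and $h$ has the rung symmetries common to $h^0$ and $\Phi$. The difference $h-h^0$ has norm at most $\eta$. Its Lipschitz constant in the phase, in $\mu$ and in $J_\perp e^{i\varphi}$ is at most $C\eta$.

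The operator conjugated in (9) is, up to a constant,
$$\tilde H_\Lambda=H_\Lambda+\sum_{x\in\Lambda}\big(K_x(h,\Phi)-K_x(h,\Phi^\Lambda)\big),\tag{13}$$
where $H_\Lambda$ is the restriction of $H$. By (8), the extra sum is a boundary term. It remains to verify (6).

In this section take $J_\perp>0$, replacing $T$ by $-T$ if necessary. By reflection take $0\le\varphi\le\varepsilon$. Order the levels as $e_1(\varphi)\le\dots\le e_L(\varphi)$. At $\varphi=0$ the multiplicities are at most two, and a degenerate pair splits with derivatives $\pm2|\sin l|\ne0$.

Let $E_N(\vartheta)$ be the lowest $N$-particle eigenvalue of $h(\vartheta)$. For $q=(N,N')$ with $N<N'$, let $\bar e_q$ be the mean of $e_n$ over $N<n\le N'$.

**Lemma 4.** *We have*
$$f_q(\vartheta):=\frac{E_{N'}-E_N}{N'-N}=\cos2\pi\vartheta-\mu+J_\perp\bar e_q(\varphi)+r_q,\tag{14}$$
*where $r_q$ has Lipschitz constant $C\eta$ in $\vartheta,\mu,J_\perp$, and $C\eta J_\perp$ in $\varphi$. All other $N$-particle levels lie at least $c'J_\perp$ above $E_N$, with one exception. If $e_N(0)=e_{N+1}(0)$, one partner level lies between $c'J_\perp\varphi$ and $CJ_\perp\varphi$ above $E_N$.*

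*Proof.* At $J_\perp=0$ the model is invariant under permutations of the chains and separate phase rotations of each chain. This group acts irreducibly on every $N$-particle sector of a rung, so $h$ is a scalar on each sector. By the Lipschitz bound, for $J_\perp>0$ we have, on each sector,
$$h=\mathrm{const}+J_\perp(T+O(\eta)).$$

If $e_N(0)<e_{N+1}(0)$, the lowest level is separated by $c'J_\perp$. Its eigenvector is within $C\eta$ of the Slater determinant filling the first $N$ levels. The sectors $N=0,L$ are one-dimensional.

Otherwise there are two low Slater determinants. Their transverse momenta differ by $2l\ne0$ modulo $2\pi$, and the same statement holds in each of the two momentum sectors. At $\varphi=0$ the two eigenvalues coincide by reflection symmetry.

Now apply the Hellmann–Feynman formula, which holds almost everywhere along each coordinate line. The splitting of the two eigenvalues has $\varphi$-derivative $J_\perp(4|\sin l|+O(\eta))$, which also identifies the lower one. The same formula gives the derivative bounds in (14). ∎

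Suppose (6) fails. Then for some $m\ge1$ the gaps at two phases $\vartheta$ and $\vartheta+m\omega$ are both below $d_m=24\delta_{m+1}$.

A phase with gap below $24\gamma$ satisfies $|\cos2\pi\vartheta-\mu_n|\le25\gamma$ for some $n$. By (2) it is within $C\lambda^{5/2}$ of $\Theta$, and it lies in one of the arcs
$$A_\pm=\{\pm\sin2\pi\vartheta\ge s_0\},\qquad s_0=\lambda^{1/2}/2.$$
Thus (2) rules out $m\le n_0$. Every $f_q$ decreases on $A_+$ and increases on $A_-$, at rate at least $s_0$.

For $m>n_0$, put $r=\exp(-n_0^{1/4})$. Discard $J_\perp<r^{1/3}$. If there are degenerate levels, also discard $\varphi<r^{1/3}$. By Lemma 4, the two lowest states at each of the two phases then have different particle numbers. Call these pairs of numbers $q$ and $q'$. We obtain
$$|f_q(\vartheta)|<d_m,\qquad|f_{q'}(\vartheta+m\omega)|<d_m.\tag{15}$$

*Opposite arcs.* The allowed $\vartheta$ form one interval. On it, one function in (15) increases and the other decreases. Both decrease in $\mu$ at rate at least $1/2$. If two solutions differed in $\mu$ by more than $4d_m$, one of the functions would change by more than $2d_m$. So $\mu$ is confined to an interval of length $4d_m$.

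*The same arc.* Label the two phases $\vartheta_1,\vartheta_2$ so that the $f$'s decrease from the first to the second. Let their pairs be $(N,N')$ and $(P,P')$. If $P<N'$, then
$$f_{(P,N')}(\vartheta_1)\le d_m,\qquad f_{(P,N')}(\vartheta_2)\ge-d_m,$$
because $E_{N'}(\vartheta_1)$ and $E_P(\vartheta_2)$ are within $d_m$ of the ground energies. This gives $s_0\|m\omega\|\le2d_m$, which contradicts (1) for small $\varepsilon$.

Hence $N'\le P$, and the two blocks of levels are disjoint. Either $|\bar e_q-\bar e_{q'}|\ge c'$, or the blocks are the two members of a degenerate pair.

Fix $\vartheta$. In the first case regard the two functions in (15) as a map of $(\mu,J_\perp)$. In the second, fix $J_\perp$ and use the variables $(\mu,J_\perp\varphi)$. By Lemma 4 the map is a uniformly invertible affine map plus one with Lipschitz constant $C\eta$. So the set where both functions have modulus at most $8d_m$ has area at most $Cd_m^2$.

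A parameter satisfying (15) belongs to this set for a whole interval of $\vartheta$ of length $2d_m$. Integrating over $\vartheta$ bounds the measure of such parameters by $Cd_mr^{-1/3}$.

Summing over $q,q'$ and $m>n_0$, condition (6) holds for every $\theta$ outside a parameter set of measure $Cr^{1/3}$. In case a) this is a set of pairs $(\mu,J_\perp)$. In case b) it is a set of triples $(\mu,J_\perp,\varphi)$.

Put $\rho_0=r^{1/7}$. By Fubini's theorem, outside a set of fluxes of measure less than $\rho_0$, the excluded pairs have measure at most $\rho_0$. We choose $c<a/(8\tau)$. Then every fixed positive power of $r$ is much smaller than $\rho$.

Finally, let $g^{\rm ch}_x$ be the difference between the two smallest of the numbers $E_N(\theta+\omega x)$, and define
$$\Delta_0=\inf_x(1+|x|)^2g^{\rm ch}_x.$$
We have $g_x^{\rm ch}\ge\min_q|f_q(\theta+\omega x)|$, and each $f_q$ decreases in $\mu$ at rate at least $1/2$. Summing over $x$ shows that $\{\Delta_0<s\}$ has measure at most $Cs$.

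## 5. Convergence of the cluster expansion

A spin chain with bounded finite-range interaction has a unique KMS state at every $\beta<\infty$ [19]. Its thermodynamic limit is therefore unchanged by uniformly bounded on-site terms that tend to zero at each fixed site. So it suffices to bound the correlations of (13) uniformly in $\Lambda$.

After conjugation the Hamiltonian is $\hat H_\Lambda+Z+Y$, where $Y=0$ in cases a) and b).

For c), fix a non-excluded flux $\varphi\in(0,\rho_0]$ and use its $h$ and $\mathcal U$. Removing the flux is a single-rung perturbation of norm $C\rho_0$. Its conjugate $Y$ satisfies $\|Y\|_\kappa\le C\rho_0$. Hence $\beta\|Y\|_\kappa\le1$ for $\beta\le1/\rho$.

Attach a variable $z_b$, with $|z_b|\le e^{\kappa-1}$, to each bond. Multiply each term of $Z$, $Y$, $A=\mathcal Ua^-_{x,y}$ and $B=\mathcal Ua^+_{x',y'}$ by the product of the variables of its bonds. Let $\mathcal H_I(z)$ be the resulting Hamiltonian, restricted to terms inside $I$. Lemma 2 gives
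$$\operatorname{Re}\mathcal H_I(z)\ge\tfrac12\hat H_I-|I|/\beta.\tag{16}$$

Let $D_b$ take the difference between the values at $z_b=1$ and $z_b=0$. By the Schwarz lemma, each $D_b$ gains a factor $2e^{1-\kappa}$ in the supremum norm. Put $D_I=\prod_{b\subset I}D_b$ and
$$w(I)=D_I\operatorname{Tr}_Ie^{-\beta\mathcal H_I(z)}.$$
Then (16) gives $|w(I)|\le C(Ce^{-\kappa})^{|I|-1}$. Also $w(\{x\})\ge e^{-1}$, since $Z$ annihilates the ground state of $\hat h_x$.

Let $\Xi(\Lambda')$ be the partition function at $z=1$ of a subset $\Lambda'\subset\Lambda$. For each bond, write evaluation at 1 as evaluation at 0 plus $D_b$. Grouping the terms by the interval of differentiated bonds around $x$ gives
$$\Xi(\Lambda')=\sum_{x\in I\subset\Lambda'}w(I)\,\Xi(\Lambda'\setminus I).$$
It follows by induction on $|\Lambda'|$ that $\Xi(\Lambda'\setminus x)\le2e\,\Xi(\Lambda')$. Indeed, by the induction hypothesis, the terms with $|I|\ge2$ sum in modulus to at most $Ce^{-\kappa}\,\Xi(\Lambda'\setminus x)$.

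Expand the numerator of $G$ in the same way. If $x'\notin I$, the trace vanishes, because $A$ changes the particle parity in $I$ and no other factor does. Thus
$$G=\sum_{I\ni x,x'}\frac{\Xi(\Lambda\setminus I)}{\Xi(\Lambda)}\,D_I\operatorname{Tr}_I\Big(e^{-(\beta-t)\mathcal H_I(z)}A(z)\,e^{-t\mathcal H_I(z)}B(z)\Big),$$
where only terms inside $I$ are kept in $A$ and $B$.

The two exponentials act in opposite parity sectors. In one of these sectors, with $\ell=|I|-1$,
$$\hat H_I\ge\min_{u\in I}g_u^{\rm ch}\ge\Delta/(1+\ell)^2.$$
Using (16) again,
$$|G|\le C\sum_{\ell\ge|x-x'|}(1+\ell)(Ce^{-\kappa})^\ell\exp\Big(-\frac{\Delta|t|_\beta}{2(1+\ell)^2}\Big).$$
For $u>0$ and $v\ge0$ we have $u+v/(2u^2)\ge v^{1/3}$. Since $\kappa-\xi$ is large, (3) follows. This proves a), b) and the first part of c).

The same spatial decay holds for truncated correlations of even rung observables, such as densities. To see this, take two copies of the system and the observables $A\otimes1-1\otimes A$ and $B\otimes1-1\otimes B$. Exchange of the copies in $I$ then replaces parity.

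## 6. Lower temperatures without flux

We prove (4). Keep the parameters chosen for c) in §5, and set
$$\delta_*=\rho_0^{1/10},\qquad R=\lceil\log\beta\rceil\le\delta_*^{-1/(4\tau)}.$$
Discard also $|J_\perp|<\delta_*^{1/2}$.

Call a rung $u$ *regular* if $g_u^{\rm ch}\ge12\delta_*$. By Lemma 4, such a rung has one or two levels of $\hat h_u$ below $C\rho_0$, with equal particle number. All its other levels are at least $12\delta_*$. Let $Q_u$ project on the latter, and put $\tilde h_u=\hat h_uQ_u$. On irregular rungs put $\tilde h_u=\hat h_u$.

*A second iteration.* Let $V_0$ consist of the perturbation $Y$ of §5 and the terms of $Z$ with $\delta_{|X|}<\delta_*$. These terms have $|X|>\log^4(\gamma/\delta_*)$, so $\|V_0\|_{\kappa-1}\le C\rho_0$. Let $Z_0$ be the rest of $Z$, and let $Y_0=0$.

Repeat the construction of Lemma 1 with the constant threshold $\delta_*$, without the scalar cutoff, and with
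$$K_X=\chi_6(\hat H_X)V_X\chi_6(\hat H_X).$$
Then (10) is automatic. We keep these terms in the Hamiltonian by setting $Y_{j+1}=Y_j+K_j$. Accordingly, in (11) the term $-(\mathcal U_{j+1}-1)K_j$ is replaced by $(e^{\mathrm{ad}_{S_j}}-1)Y_j$.

Perform $R$ steps with $\sigma_j=1/R$. Lemma 1 bounds $S_j$ by $Cv_j/\delta_*$. The new inert terms, with threshold $\delta_*$, have $[\![\cdot]\!]$-norm at most $CR^4\delta_*^{-2}v_j\le C\delta_*^{-3}v_j$. The norm of $Y_j$ stays below $C\rho_0$. Apply Lemma 3 separately to the old and the new inert terms. Together with (5), this gives
$$v_{j+1}\le C(\eta+\rho_0\delta_*^{-3})v_j\le v_j/4.$$

At the end, move all terms with more than $R$ sites into the remainder. The Hamiltonian becomes
$$\mathcal H=\hat H_\Lambda+Z+Y+V,\qquad\beta\|V\|_{\kappa-5}\le1,\qquad\|Y\|_{\kappa-5}\le C\rho_0.$$
It has two further properties.

First, $Y_XQ_u=0$ for every regular $u\in X$. In particular $Y_X$ commutes with $N_u$.

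Second, all inertness thresholds are at least $\delta_*$, and $\hat H_X\le\sum_{u\in X}\tilde h_u+\delta_*/2$ for $|X|\le R$. Therefore
$$\pm Z_X\le\zeta_{|X|}\sum_{u\in X}\tilde h_u,\qquad\sum_nn^3e^{(\kappa-5)(n-1)}\zeta_n\le C\eta.\tag{17}$$
Here $\zeta_n$ is twice the ratio of norm to threshold, summed over the old and new terms.

*Free bonds.* Assume $x<x'$; the other order is symmetric. Call a bond in $[x,x']$ *free* if no irregular rung lies within distance $2R$ of it.

By (14), the irregular phases lie in at most $L(L+1)$ arcs of length $24\delta_*/s_0\le\delta_*^{2/3}$. By (1), two visits to one such arc are at least $\delta_*^{-1/(2\tau)}$ apart. So the number $n_f$ of free bonds satisfies
$$n_f\ge(1-C\delta_*^{1/(4\tau)})|x-x'|-CR.\tag{18}$$

*Deformation.* For a free bond $b$, let $\Pi_b$ be the parity of the particle number to its left. Let $A$ and $B$ be the two fermion operators after both conjugations.

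In $\mathcal H$ and $B$, multiply by $z_b$ the part that anticommutes with $\Pi_b$. In $A$, multiply by $z_b$ the part that commutes with $\Pi_b$. This operation affects only terms containing $b$, and it increases their norm by at most a factor $1+|z_b|$. It leaves $\hat H$ and $Y$ unchanged. The real parts of deformed inert terms remain inert.

Take $|z_b|\le e^{\kappa-8}$. The deformed numerator of $G$ vanishes by parity whenever one $z_b$ is zero.

Put $\mathcal H'=\operatorname{Re}\mathcal H(z)$. For any matrix $W$, Schatten norms satisfy $\|e^W\|_p\le\|e^{\operatorname{Re}W}\|_p$ [20]. By Hölder's inequality, the numerator is therefore at most $C\operatorname{Tr}e^{-\beta\mathcal H'}$. The Schwarz lemma and the Peierls–Bogoliubov inequality give
$$|G|\le Ce^{-(\kappa-8)n_f}\sup_z\exp\big(\beta\langle\mathcal H-\mathcal H'\rangle'\big),\tag{19}$$
where $\langle\cdot\rangle'$ is the Gibbs state of $\mathcal H'$. The inert terms of $\mathcal H'$ obey the first inequality of (17) with coefficients $\zeta'_n$, where $\sum_nn^3e^n\zeta_n'\le C\eta$.

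*Energy and entropy.* Put $m_u=\beta\langle\tilde h_u\rangle'$. On a regular rung, apply the channel that measures $Q_u$ and resets the rung to its ground state if the outcome is 1. It leaves the state of the other rungs unchanged, so it changes the entropy by at most $2\log D$.

The channel lowers $\hat H$ by $\tilde h_u$. It changes $Y$ by at most $C\rho_0Q_u\le\tilde h_u/4$, and $V$ by at most $C/\beta$. The Gibbs variational principle gives
$$\tfrac34m_u\le C+2\sum_{X\ni u}\zeta'_{|X|}\sum_{v\in X}m_v.$$

On irregular rungs $m_u\le C\beta$. Let $d(u)$ be the distance from $u$ to the irregular rungs, and set
$$m_*=\max_u\frac{m_u}{1+\beta e^{-d(u)}}.$$
The two bounds imply $m_*\le C+C\eta m_*$. Hence $m_u\le C$ whenever $d(u)\ge R$.

Each term of $\mathcal H-\mathcal H'$ contains a free bond. The inert ones involve only rungs with $d(u)\ge R$. So $\beta\langle\mathcal H-\mathcal H'\rangle'\le Cn_f$, and (19) gives $|G|\le Ce^{-(\kappa-C)n_f}$.

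For $|x-x'|\ge C\log\beta$, (18) gives $n_f\ge(1-\alpha/4)|x-x'|$. This proves (4).

## 7. Pairing without flux

We prove d). Fix an integer $n_1\ge9m_0+9$. Restrict to a compact subset of $\mathcal W$ on which
$$\vartheta-\vartheta'\ne m\omega\qquad(\vartheta,\vartheta'\in\Theta,\ \ 0<|m|\le2n_1).$$
By the estimate on $\Omega_\lambda$, such subsets exhaust $\mathcal W$ in measure. Error bounds in $\varepsilon$ may depend on the subset.

Let $h(\vartheta)$ have gap below $\eta$. Then $\vartheta$ is within $C\eta$ of a Fermi phase. If that phase belongs to a degenerate pair $\pm l$, the four lowest levels are $E_{N-1},E_N,E_N,E_{N+1}$. We shall show
$$w:=E_{N+1}+E_{N-1}-2E_N\le-c'U^2J^2.\tag{20}$$

This suffices. By (20), the doublet lies at least $|w|/2\gg r$ above the ground energy. So in any violation of (6) the two lowest states have different particle numbers, and the blocks $q$ never split a degenerate pair. The argument of §4 then needs only the variables $(\mu,J_\perp)$, and §5 applies with $Y=0$.

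*Reduction to a finite box.* Give rung 0 the phase $\vartheta$, and take $\Lambda=[-2n_1,2n_1]$. The other rungs in $\Lambda$ have gaps bounded below, so (9) holds.

The operator $Z$ annihilates $\{\hat H_\Lambda\le\delta_{|\Lambda|}\}$. On the complement, $\hat H_\Lambda+Z\ge\delta_{|\Lambda|}/2\gg\eta$. Hence the four lowest levels of (13) are those of $h(\vartheta)$, up to a common shift.

These four levels belong to different sectors of particle number and transverse momentum. Each is simple and isolated in its sector. So $w$ is analytic in the couplings, in a neighbourhood of zero independent of $\varepsilon$.

Multiply the bond terms from rung 0 to rung $n_1+1$ by variables $z_b$ with $|z_b|\le c'/\varepsilon$. The change of $w$ on cutting the last bond vanishes whenever one $z_b$ is zero. By the Schwarz lemma it is $O(\varepsilon^{n_1})$. The same holds on the left.

Inside $[-n_1,n_1]$ the boundary terms (8) are $O(\varepsilon^{n_1/4})$. Thus, up to $o(U^2J^2)$, we may compute $w$ for the bare Hamiltonian on $[-n_1,n_1]$.

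*Second order in $U$.* The numbers $v_i=\cos2\pi(\vartheta+\omega i)$ are distinct in this box. The longitudinal one-particle operator therefore has real eigenfunctions $\psi_i(x)=\delta_{ix}+O(J)$, analytic in $J$. Let $\epsilon_{i,k}$ be the one-particle energy of orbital $i$ with transverse momentum $k$. For $i\neq0$, let $n_{i,k}$ be its occupation at $U=0$.

The antisymmetrized matrix element of the interaction conserves transverse momentum and equals $(U/L)\Gamma_{ij,i'j'}$, where
$$\Gamma_{ij,i'j'}=\sum_xu^x_{ij}u^x_{i'j'},\qquad u^x_{ij}=\psi_i(x)\psi_j(x+1)-\psi_j(x)\psi_i(x+1).$$

The number $w$ is the coefficient of $n_{0,l}n_{0,-l}$ in the energy. Since $u^x_{00}=0$, this coefficient vanishes at first order, and processes that move both particles out of or into orbital 0 are absent.

Two second-order processes remain, both creating a particle in an orbital $i\ne0$ and a hole in an orbital $j\ne0$. In the first, a particle in orbital 0 is scattered between $l$ and $-l$. In the second, the density of orbital 0 creates the pair with zero momentum. The Rayleigh–Schrödinger formula gives
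$$w=\frac{2U^2}{L^2}\sum_{i,j\ne0}\Gamma_{0i,0j}^2\sum_kn_{j,k}\left[\frac{1-n_{i,k+2l}}{\epsilon_{i,k+2l}-\epsilon_{j,k}}-\frac{1-n_{i,k}}{\epsilon_{i,k}-\epsilon_{j,k}}\right]+O(U^3).\tag{21}$$
Terms with a vanishing occupation factor are omitted.

*The sign.* In $\mathcal W$ we have $\vartheta=\pm\omega+O(J_\perp)$. Reflecting the box if necessary, take the minus sign. For small $c_0$, rung 1 is empty, and each of the rungs $-1,-2$ is either full or empty.

At $J=0$, rung 0 feels its neighbours only as a shift of $\mu$, so $w=0$. Also $w$ is even in $J$. Therefore
$$w=U^2J^2(w_0+O(\varepsilon)),$$
with $w_0$ determined by (21).

The terms $i=j=\pm1$ vanish because these rungs are full or empty. All other $\Gamma_{0i,0j}$ are $O(J^2)$, except when $\{i,j\}$ is $\{1,2\}$ or $\{-1,-2\}$. For these pairs,
$$\Gamma_{0i,0j}^2=\frac{J^2}{(v_i-v_j)^2}+O(J^3).$$
The pair $\{-1,-2\}$ contributes $O(J_\perp^2)$ to $w_0$, since the terms linear in $J_\perp$ cancel in a sum over all $k$.

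For rung 2, use $v_0+v_2=2\cos2\pi\omega+O(J_\perp^2)$ and $v_0=\mu-2J_\perp\cos l+O(\eta)$. Its levels are
$$2J_\perp(\cos l+\cos k)+2(\cos2\pi\omega-\mu)+O(J_\perp^2).$$
Since $l\ne0,\pi$, the sum $\cos l+\cos k$ is positive at $k=0$ and negative at the momentum closest to $\pi$. For small $c_0$, rung 2 is therefore partially filled.

Its occupied momenta form a proper nonempty arc $F$, consisting of the lowest values of $J_\perp\cos k$. The shifted arc $F+2l$ differs from $F$, so
$$\sum_{k\in F}2J_\perp\big(\cos(k+2l)-\cos k\big)\ge c'|J_\perp|.$$
Expanding the denominators in (21) with $i=1$ and $j=2$ gives
$$w_0\le-c'|J_\perp|+CJ_\perp^2,$$
with constants depending only on $L$ and $\omega$. This is negative for small $c_0$. It proves (20) and completes the proof of the Theorem. ∎

## 8. Conclusions

The number of chains is not by itself an obstruction to ground state localization. The relevant coupling found in [9] determines the low levels of a resonant rung. Once these levels are treated exactly, correlations decay exponentially at all temperatures for most parameters. This holds in a strip, in a tube with an exponentially small flux, and in the symmetric tube within the pairing region $\mathcal W$. These are equilibrium statements, so they do not conflict with the relaxation of highly excited states observed in [8].

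We have not reached zero temperature in the exactly symmetric tube when $w>0$. Singly occupied doublets then survive on a sparse set of rungs and can interact with one another. In that case our result is part c): the correlation length stays bounded for $\beta\le\exp(\exp(\varepsilon^{-c}))$.

## References

[1] P. W. Anderson, Phys. Rev. 109, 1492 (1958).

[2] J. Z. Imbrie, J. Stat. Phys. 163, 998 (2016).

[3] D. S. Borgnia et al., *Many-body localization in one-dimensional spin chains*, arXiv:2612.43760.

[4] J. Fröhlich, T. Spencer, P. Wittwer, Commun. Math. Phys. 132, 5 (1990); S. Jitomirskaya, Ann. Math. 150, 1159 (1999).

[5] V. Mastropietro, Phys. Rev. Lett. 115, 180401 (2015); arXiv:1604.08264.

[6] V. Mastropietro, *Vanishing of Drude weight in interacting fermions on $\mathbb Z^d$ with quasi-periodic disorder*, arXiv:2102.07822.

[7] Y. Sun, *Slow information spreading in quasi-periodic quantum spin chains*, arXiv:2611.34827.

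[8] P. Bordia et al., Phys. Rev. Lett. 116, 140401 (2016).

[9] V. Mastropietro, *Coupled identical localized fermionic chains with quasi-random disorder*, arXiv:1701.00543.

[10] V. Mastropietro, *Interacting spinning fermions with quasi-random disorder*, arXiv:1611.00748.

[11] S. Bravyi, M. B. Hastings, S. Michalakis, J. Math. Phys. 51, 093512 (2010).

[12] W. De Roeck, M. Schütz, arXiv:1512.07612.

[13] J. Fröhlich, A. Pizzo, arXiv:1812.02457.

[14] J. Moser, Math. Ann. 169, 136 (1967).

[15] Nguyen Tong Xuan, R. Fernández, arXiv:2307.10742.

[16] D. Abanin, W. De Roeck, W. W. Ho, F. Huveneers, Commun. Math. Phys. 354, 809 (2017).

[17] T. Koma, H. Tasaki, Phys. Rev. Lett. 68, 3248 (1992).

[18] W. Kohn, J. M. Luttinger, Phys. Rev. Lett. 15, 524 (1965).

[19] H. Araki, Commun. Math. Phys. 44, 1 (1975); O. Bratteli, D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, §§5.3 and 6.2.

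[20] R. Bhatia, *Matrix Analysis* (Springer, 1997), Theorem IX.3.1.
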